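\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathtt d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
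\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cross representations of singular actions:\\ reduction to subgroups and the Poincar\'e group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discontinuous action of a group on a $C^*$-algebra has a substitute for the crossed product whenever it has a cross representation. Grundling and Neeb proved that, for a semibounded representation of a connected finite dimensional Lie group $G$, the cross property can be tested on certain one-parameter subgroups. We determine exactly when such a reduction is valid, for an arbitrary unitary representation $U$ and an arbitrary integral subgroup $H$. The condition is $U(C^*(H))\subseteq U(C^*(G))$, and we also characterize each of the two implications separately. In particular, the cross property always passes from a subgroup to its normal closure. We verify the condition under a spectral hypothesis weaker than semiboundedness, and extend the one-parameter reduction to locally convex Lie groups. We then solve the problem, left open by Grundling and Neeb, of whether the bosonic Fock representation is cross for the Poincar\'e group. For both the Weyl algebra and the resolvent algebra, it is cross if and only if the two Casimir operators of the one-particle representation do not approach zero simultaneously. Thus the answer is positive for massive particles and for massless particles of infinite spin, and negative for massless particles of finite helicity.
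\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the behaviour of singular actions under passage to a subgroup. An action $\alpha\colon G\to\Aut(\cA)$ on a $C^*$-algebra is called singular if it fails to be strongly continuous or if $G$ fails to be locally compact. The standard examples are the actions of spacetime symmetries on the field algebra of a Bose field. For such actions Grundling and Neeb \cite{GrN14} introduced \emph{crossed product hosts}, which are $C^*$-algebras whose representations correspond to a class of covariant representations. A covariant representation produces one precisely when it is a \emph{cross representation}, so the basic task is to recognize these.

The main tool for this task is the reduction theorem \cite[Thm.~7.4]{GrN20}. Let $G$ be a connected finite dimensional Lie group, and let $(\pi,U)$ be a covariant representation satisfying the spectral condition given by a closed convex invariant set $C\subseteq\g^*$. Assume that the cone $B(C)$ of elements bounded below on $C$ has an interior point $X$. The theorem says that $(\pi,U)$ is cross for $G$ if and only if it is cross for $\exp(\R X)$. Moreover, the cross property then passes to closed connected subgroups whose Lie algebra contains $X$ (\cite[Thm.~7.7]{GrN20}). Without a spectral condition it need not pass to subgroups (\cite[Ex.~6.10]{GrN14}), although it does pass from the two factors of a semidirect product to the product (\cite[\S 6]{GrN14}). We know of no later improvement of these results. The hypothesis $B(C)^\circ\neq\emptyset$ excludes the Poincar\'e group, and the cross property of the Fock representation for this group is posed as a problem in \cite[Ex.~7.6, \S 9]{GrN20}.

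Our first result replaces that hypothesis by necessary and sufficient conditions (Theorem~\ref{thm:main}). Fix any continuous unitary representation $U$ of $G$ and any integral subgroup $H$, let $N$ be the normal integral subgroup generated by $H$, and consider the covariant representations implemented by multiples of $U$. Then
\begin{align*}
(\text{cross for }H\Rightarrow\text{cross for }G)&\quad\text{iff}\quad U(C^*(N))\subseteq U(C^*(G)),\\
(\text{cross for }G\Rightarrow\text{cross for }H)&\quad\text{iff}\quad U(C^*(H))\subseteq U(C^*(G))\ \text{ or $U|_H$ is norm continuous},\\
(\text{cross for }G\Leftrightarrow\text{cross for }H)&\quad\text{iff}\quad U(C^*(H))\subseteq U(C^*(G)).
\end{align*}
The first implication is the one used to construct crossed product hosts, and it needs no spectral condition if $N=G$. For a simple Lie group, any non-trivial one-parameter subgroup suffices. We show that the last inclusion holds as soon as $B(C)+\fh=\g$ (Theorem~\ref{thm:spec}), which contains the two theorems of \cite{GrN20} quoted above. We also extend the one-parameter reduction to infinite dimensional Lie groups (Theorem~\ref{thm:infdim}). The analogous comparison of the smooth vectors of a group and a subgroup has been studied by Manchon \cite[\S II.5]{Ma98} and by Neeb, Salmasian and Zellner \cite{NSZ17}.

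Our second result, whose proof takes most of the work, settles the Poincar\'e case (Theorem~\ref{thm:poincare}). Let $P$ and $S$ be the momentum and the Pauli--Lubanski vector of a positive energy one-particle representation without translation invariant vectors. Then the Fock representation of the Weyl algebra is cross for the Poincar\'e group if and only if
\[ 0\notin\Spec(P_\mu P^\mu-S_\mu S^\mu). \]
The same criterion holds for the resolvent algebra of \cite{BG08}, about which \cite[\S 9]{GrN20} also asks. A mass gap is thus sufficient but not necessary. For every non-trivial positive energy representation of the conformal group, which is the case considered in \cite[Ex.~7.6]{GrN20}, the answer is negative (Example~\ref{ex:conf}).

The paper is organized as follows. Section~\ref{sec:basic} fixes notation. In Section~\ref{sec:sub} we express the cross property through a right ideal of operators and prove the reduction theorem. Spectral conditions are treated in Section~\ref{sec:spec}, and the Poincar\'e group in Section~\ref{sec:poin}. We end with examples and some open questions. Numbers of statements in \cite{GrN20} refer to the arXiv version of September 2018.

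\section{Basic concepts and notation}\label{sec:basic}

Scalar products are antilinear in the first argument, and unitary representations are strong operator continuous. Except in Subsection~\ref{subsec:infdim}, $G$ is a connected finite dimensional Lie group with Lie algebra $\g$. An \emph{integral subgroup} $H\subseteq G$ is a connected Lie subgroup, not necessarily closed. It carries its own Lie group topology, and its Lie algebra is denoted $\fh$. For a unitary representation $(U,\cH)$ of $G$, we write $U(C^*(H))$ for the image of $C^*(H)$ under the integrated form of $U|_H$.

\begin{defn}
A \emph{$C^*$-action} is a homomorphism $\alpha\colon G\to\Aut(\cA)$, with no continuity assumed. A \emph{covariant representation} $(\pi,U)$ consists of a non-degenerate representation $\pi$ of $\cA$ and a unitary representation $U$ of $G$ on the same space $\cH$, such that $U_g\pi(A)U_g^*=\pi(\alpha_g(A))$. We call it \emph{$H$-cross} if
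\[ \pi(\cA)\,U(C^*(H))\subseteq U(C^*(H))\,\cB(\cH). \]
For $X\in\g$ we define \emph{$X$-cross} in the same way, using the representation $t\mapsto U_{\exp tX}$ of $\R$.
\end{defn}

The right hand side is a closed right ideal of $\cB(\cH)$ by Cohen's factorization theorem. For a general host algebra $\cL$ of $G$, the cross condition is obtained by using the image of $\cL$ in $\cB(\cH)$ in place of $U(C^*(G))$. It holds if and only if the products of this image with $\pi(\cA)$ generate a crossed product host (\cite[Thm.~5.1]{GrN14}). The hosts in \cite[Thm.~7.4]{GrN20} are quotients of $C^*(G)$, so for them the condition is our $G$-cross property.

\begin{defn}
For $X\in\g$ write $U_{\exp tX}=e^{itA_X}$. The space $\cH^\infty$ of smooth vectors is a core for $A_X$, and on it $\dd U(X)=iA_X$. For a closed convex $\Ad^*(G)$-invariant set $C\subseteq\g^*$, we say that $U$ is \emph{$C$-spectral} if the functional $X\mapsto\la\xi,A_X\xi\ra$ lies in $C$ for all unit vectors $\xi\in\cH^\infty$. Then $A_X$ is bounded below for all $X$ in the convex cone
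\[ B(C):=\{X\in\g\mid\inf\la C,X\ra>-\infty\}. \]
Let $W_U$ be the set of $X\in\g$ such that the operators $A_Y$ are uniformly bounded below for $Y$ near $X$. We call $U$ \emph{semibounded} if $W_U\neq\emptyset$.
\end{defn}

\section{Cross representations and subgroups}\label{sec:sub}

\subsection{The right ideal of continuous operators}

Fix a unitary representation $(U,\cH)$ of $G$ and an integral subgroup $H$.

\begin{defn}
We put
\begin{align*}
\cR_H&:=\{T\in\cB(\cH)\mid \|U_hT-T\|\to0\text{ as }h\to\one\text{ in }H\},\\
\cM_H&:=\{A\in\cB(\cH)\mid A\cR_H\subseteq\cR_H,\ A^*\cR_H\subseteq\cR_H\},
\end{align*}
and write $\cR_X$ if $H=\exp(\R X)$. A bounded set $\Sigma\subseteq\cH$ is \emph{$H$-equicontinuous} if $\sup_{\xi\in\Sigma}\|U_h\xi-\xi\|\to0$ as $h\to\one$ in $H$.
\end{defn}

Clearly $\cR_H$ is a closed right ideal containing the compact operators, and $\cM_H$ is a unital $C^*$-algebra. Neither changes if $H$ is replaced by a covering group. Choose an even function $0\le\chi\in C_c(\fh)$ of integral $1$, supported in a ball on which $\exp$ is a diffeomorphism, and define selfadjoint contractions
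\[ E_k^H:=\int_{\fh}\chi(Y)\,U_{\exp(Y/k)}\,dY\in U(C_c(H)),\qquad k\ge1. \]
The next lemma is largely known (cf.\ \cite[Prop.~8.2]{GrN14}, \cite[Lemma~5.11]{GrN20}).

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[\rm(i)] $\cR_H=U(C^*(H))\cB(\cH)=\{T\mid\|E_k^HT-T\|\to0\}$. Hence a covariant representation $(\pi,U)$ is $H$-cross if and only if $\pi(\cA)\subseteq\cM_H$.
\item[\rm(ii)] $A\cR_H\subseteq\cR_H$ if and only if $\lim_{h\to\one}\|(U_hAU_h^*-A)T\|=0$ for all $T\in\cR_H$. In this case $(U_hAU_h^*-A)\xi\to0$ uniformly on $H$-equicontinuous sets.
\item[\rm(iii)] If $\mathcal X$ spans $\fh$, then $\cR_H=\bigcap_{X\in\mathcal X}\cR_X$. Moreover $U_g\cR_X=\cR_{\Ad(g)X}$ for $g\in G$.
\item[\rm(iv)] $\cR_G\subseteq\cR_H$, with equality if and only if $U(C^*(H))\subseteq U(C^*(G))$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Continuity of translation on $L^1(H)$ gives $U(C^*(H))\cB(\cH)\subseteq\cR_H$. If $T\in\cR_H$, then $E_k^HT\to T$, and this in turn places $T$ in the closed set $U(C^*(H))\cB(\cH)$.

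(ii) The equivalence follows from
\[ U_hAT-AT=U_hAU_h^*(U_hT-T)+(U_hAU_h^*-A)T. \]
For the last claim take $T=E_k^H$, and note that $E_k^H\xi\to\xi$ uniformly on $H$-equicontinuous sets.

(iii) Choose a basis $X_1,\dots,X_n$ in $\mathcal X$. Use the local coordinates $\exp(t_1X_1)\cdots\exp(t_nX_n)$ on $H$ and the inequality $\|U_{hh'}T-T\|\le\|U_hT-T\|+\|U_{h'}T-T\|$. The second claim is immediate.

(iv) The inclusion of $C^*$-algebras implies equality of the ideals by (i). Conversely, if $\cR_H=\cR_G$, then each $T\in U(L^1(H))$ is the limit of the operators $E_k^GT$. These lie in $U(L^1(G))$, because $L^1(G)$ is an ideal in the measure algebra of $G$.
\end{proof}

\subsection{The reduction theorem}

Let $\fn=\operatorname{span}\Ad(G)\fh$ be the ideal generated by $\fh$, and let $N$ be the corresponding integral subgroup. Lemma~\ref{lem:basic}(iii) gives
\begin{equation}\label{eq:RN}
\cR_N=\bigcap_{g\in G}U_g\cR_H.
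\end{equation}

\begin{prop}\label{prop:normal}
Every $H$-cross covariant representation of a $C^*$-action of $G$ is $N$-cross.
\end{prop}

\begin{proof}
By covariance, $\pi(\cA)U_g\cR_H=U_g\pi(\cA)\cR_H\subseteq U_g\cR_H$ for each $g\in G$. Now use \eqref{eq:RN}.
\end{proof}

For the necessity of our conditions, we need vectors which escape to infinity for $G$ and remain equicontinuous for $H$.

\begin{lem}\label{lem:escape}
If $\cR_H\ne\cR_G$, then there is an $H$-equicontinuous sequence of unit vectors $\xi_k$ with $\|T^*\xi_k\|\to0$ for all $T\in\cR_G$. Such a sequence is not $G$-equicontinuous.
\end{lem}

\begin{proof}
Write $E_k=E_k^G$, defined by $\chi\in C_c(\g)$. Pick $T_0\in\cR_H$ at distance $d>0$ from $\cR_G$, and put $T_k:=(\one-E_k)T_0$. As $E_kT_0\in\cR_G$, we have $\|T_k\|\ge d$. So there are unit vectors $\xi_k=T_k\zeta_k$ with $\|\zeta_k\|\le2/d$.

Conjugating $E_k$ by $U_h$ replaces $\chi$ by $\chi_h:=|\det\Ad(h)|^{-1}\chi\circ\Ad(h)^{-1}$. Therefore
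\[ \|U_hT_k-T_k\|\le\|\chi_h-\chi\|_1\|T_0\|+2\|U_hT_0-T_0\|. \]
The bound is independent of $k$, so $(\xi_k)$ is $H$-equicontinuous. For $T\in\cR_G$ we have
$\|T^*\xi_k\|\le(2/d)\|T_0\|\,\|(\one-E_k)T\|\to0$.
If $(\xi_k)$ were $G$-equicontinuous, then some $j$ would satisfy $\|E_j\xi_k\|\ge1/2$ for all $k$. This is impossible, since $E_j=E_j^*\in\cR_G$.
\end{proof}

Let $\Cov(U)$ denote the class of all covariant representations $(\pi,V)$, of all $C^*$-actions of $G$, in which $V$ is a multiple of $U$.

\begin{thm}[Reduction Theorem]\label{thm:main}
Let $U$ be a unitary representation of the connected Lie group $G$, let $H$ be an integral subgroup, and let $N$ be the normal integral subgroup it generates.
\begin{itemize}
\item[\rm(a)] Every $H$-cross member of $\Cov(U)$ is $G$-cross if and only if $U(C^*(N))\subseteq U(C^*(G))$.
\item[\rm(b)] Every $G$-cross member of $\Cov(U)$ is $H$-cross if and only if $U(C^*(H))\subseteq U(C^*(G))$ or $U|_H$ is norm continuous.
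\item[\rm(c)] The two cross properties are equivalent on $\Cov(U)$ if and only if $U(C^*(H))\subseteq U(C^*(G))$.
\end{itemize}
\end{thm}

\begin{proof}
The conditions on $U$ are inherited by its multiples. Their sufficiency follows from Lemma~\ref{lem:basic}(i),(iv) and Proposition~\ref{prop:normal}, together with the fact that $U|_H$ is norm continuous if and only if $\cR_H=\cB(\cH)$.

For necessity we work with $U\otimes\one$ on $\cH\otimes\ell^2$, and mark the associated objects with a tilde. For sequences $\xi=(\xi_k)$ and $\eta=(\eta_k)$ of unit vectors, put $[\eta,\xi]:=\bigoplus_k|\eta_k\ra\la\xi_k|$. Then $[\eta,\xi]^*=[\xi,\eta]$, and $[\eta,\xi]\in\tilde\cR_H$ if and only if $\eta$ is $H$-equicontinuous. Let $\zeta$ be a constant sequence of unit vectors.

(a) Suppose $\cR_N\ne\cR_G$, and let $\xi$ be given by Lemma~\ref{lem:escape} for $N$. The $C^*$-algebra $\cA:=\tilde\cR_N\cap\tilde\cR_N^*$ contains the compact operators, and it is invariant under conjugation by $U_g\otimes\one$ by \eqref{eq:RN}. Its identical representation is $H$-cross, since $\cA\tilde\cR_H\subseteq\tilde\cR_N\subseteq\tilde\cR_H$. It is not $G$-cross, since $[\xi,\zeta]\in\cA$ and $[\zeta,\zeta]\in\tilde\cR_G$, whereas their product $[\xi,\zeta]$ is not in $\tilde\cR_G$.

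(b) Suppose $\cR_G\ne\cR_H\ne\cB(\cH)$. Lemma~\ref{lem:escape} gives a sequence $\xi$ for the pair $H\subseteq G$ and a sequence $\eta$ for the pair $\{\one\}\subseteq H$. Put $A:=[\eta,\xi]$. For $T\in U(C^*(G))\subseteq\cR_G\subseteq\cR_H$, both $T^*\xi_k$ and $T^*\eta_k$ tend to zero. Hence $A(T\otimes\one)$ and $A^*(T\otimes\one)$ are compact, and so $A\in\tilde\cM_G$. On the other hand $[\xi,\zeta]\in\tilde\cR_H$ and $A[\xi,\zeta]=[\eta,\zeta]\notin\tilde\cR_H$. The identical representation of the $G$-invariant algebra $\tilde\cM_G$ is therefore $G$-cross and not $H$-cross.

(c) By (b), only the case $\cR_H=\cB(\cH)$ remains. Then $\cR_N=\cB(\cH)$ by \eqref{eq:RN}, and (a) gives $\cR_G=\cR_N=\cR_H$.
\end{proof}

\section{Spectral conditions}\label{sec:spec}

We now derive the conditions of Theorem~\ref{thm:main} from spectral conditions. By Lemma~\ref{lem:basic}(i), $\cR_X$ is generated by the $C_0$-functions of $A_X$. If $A_X+c\ge\one$, it is therefore the closed right ideal generated by $(A_X+c)^{-1/2}$, and also the one generated by $e^{-A_X}$.

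\subsection{Finite dimensional groups}

\begin{thm}\label{thm:spec}
Let $C\subseteq\g^*$ be any closed convex invariant set, and let $(\pi,U)$ be a covariant representation for which $U$ is $C$-spectral.
\begin{itemize}
\item[\rm(i)] If $B(C)+\fh=\g$, then $U(C^*(H))\subseteq U(C^*(G))$, and $(\pi,U)$ is $G$-cross if and only if it is $H$-cross.
\item[\rm(ii)] If $B(C)+\fn=\g$ and $(\pi,U)$ is $H$-cross, then it is $G$-cross.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $Y\in\g$. Choose $Z_\pm\in B(C)$ with $Z_\pm\in\pm Y+\fh$, and $c$ with $A_{Z_\pm}+c\ge\one$. Then $X:=Z_++Z_-$ lies in $\fh$, and
\[ \|(A_{Z_+}+c)^{1/2}\xi\|\le\|(A_X+2c)^{1/2}\xi\|\quad\text{for}\quad\xi\in\cH^\infty. \]
Since $\cH^\infty$ is a core for $(A_X+2c)^{1/2}$, the operator $(A_{Z_+}+c)^{1/2}(A_X+2c)^{-1/2}$ is everywhere defined and bounded. Thus $(A_X+2c)^{-1/2}\in(A_{Z_+}+c)^{-1/2}\cB(\cH)$, and so $\cR_H\subseteq\cR_X\subseteq\cR_{Z_+}$. It follows that the elements $Z$ with $\cR_H\subseteq\cR_Z$ span $\g$. By Lemma~\ref{lem:basic}(iii),(iv) we get $\cR_H=\cR_G$ and the asserted inclusion.

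(ii) Apply (i) to $N$ and use Proposition~\ref{prop:normal}.
\end{proof}

\begin{rem}
If $\fh$ meets $B(C)^\circ$, then the cone $B(C)+\fh$ is a neighborhood of $0$, hence equal to $\g$. So \cite[Thms.~7.4, 7.7 and Cor.~6.25]{GrN20} are special cases of (i).
\end{rem}

\subsection{Infinite dimensional groups}\label{subsec:infdim}

In this subsection $G$ is a Lie group modelled on a locally convex space, with a smooth exponential function, and $\cH^\infty$ is assumed to be dense. We define $\cR_G$, $\cR_X$ and $W_U$ as before. For semibounded $U$ put
\[ \cL_U:=C^*\big(U_ge^{-A_X}\mid g\in G,\ X\in W_U\big). \]
If $G$ is metrizable, this is a host algebra for $G$ by \cite[Thm.~4.3]{NSZ17}. In that case the next theorem can also be deduced from the results on smoothing operators in \cite{NSZ17}, along the lines of \cite[Prop.~5.6]{GrN20}. Our proof is direct and does not use metrizability.

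\begin{thm}\label{thm:infdim}
If $U$ is semibounded, then $\cR_X=\cR_G=\cL_U\cB(\cH)$ for all $X\in W_U$. Hence a covariant representation $(\pi,U)$ satisfies the cross condition $\pi(\cA)\cL_U\subseteq\cL_U\cB(\cH)$ if and only if it is $X$-cross for some, equivalently for every, $X\in W_U$.
\end{thm}

\begin{proof}
Choose $c$ and a convex symmetric open $0$-neighborhood $O\subseteq\g$ such that $A_{X+Y}+c\ge\one$ for $Y\in O$. Let $p$ be the Minkowski functional of $O$, and put $q(\xi):=\|(A_X+c)^{1/2}\xi\|$ for $\xi\in\cH^\infty$. Then $|\la\xi,A_Y\xi\ra|\le p(Y)q(\xi)^2$ for all $Y\in\g$. Since $A_Y$ is symmetric and $U_gA_XU_g^*=A_{\Ad(g)X}$, this implies
\[ |\la\xi',A_Y\xi\ra|\le p(Y)q(\xi')q(\xi),\qquad q(U_g^*\xi)^2\le\big(1+p(\Ad(g)X-X)\big)q(\xi)^2. \]
For $g$ near $\one$, let $\gamma_g\colon[0,1]\to G$ be the line segment from $\one$ to $g$ in a fixed chart, and put $Y_g(t):=\gamma_g(t)^{-1}\gamma_g'(t)$. As $g\to\one$, we have $\gamma_g\to\one$ and $Y_g\to0$ uniformly on $[0,1]$. So for all $g$ in some neighborhood of $\one$ and all $\xi\in\cH^\infty$,
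\[ \|U_g\xi-\xi\|^2\le2|\la\xi,U_g\xi-\xi\ra|\le2\int_0^1|\la U_{\gamma_g(t)}^*\xi,A_{Y_g(t)}\xi\ra|\,dt\le4q(\xi)^2\sup_tp(Y_g(t)). \]
As $(A_X+c)^{1/2}\cH^\infty$ is dense, we conclude that $(A_X+c)^{-1/2}\in\cR_G$. Hence $\cR_X=\cR_G$.

The ideal $\cR_G$ is invariant under left multiplication by $U_G$. So the generators of $\cL_U$ lie in the $C^*$-algebra $\cR_G\cap\cR_G^*$, and $\cL_U\cB(\cH)\subseteq\cR_G$. Equality holds because $e^{-A_X}\in\cL_U$ generates $\cR_X$.
\end{proof}

\section{The Fock representation and the Poincar\'e group}\label{sec:poin}

\subsection{The criterion}

Let $L=\mathrm{SL}_2(\C)$, with Lie algebra $\fl$ and subgroup $K=\mathrm{SU}_2(\C)$, and let $G=\R^4\rtimes L$. Throughout this section, $U$ is a unitary representation of $G$ on a separable Hilbert space $\cH\neq\{0\}$. We assume that the momentum $P$ has spectrum in the closed forward light cone $\overline{V_+}$, and that \emph{no non-zero vector is translation invariant}. A vector has \emph{energy $\le\varepsilon$} if it lies in the spectral subspace of $P_0$ for $[0,\varepsilon]$.

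Let $S_\mu=\frac12\epsilon_{\mu\nu\rho\lambda}M^{\nu\rho}P^\lambda$ be the Pauli--Lubanski vector, where the $M^{\nu\rho}$ are the Lorentz generators. With signature $(+,-,-,-)$, the closure of
\[ D:=P_\mu P^\mu-S_\mu S^\mu \]
on $\cH^\infty$ is a positive selfadjoint operator commuting with $U$. By Wigner's classification \cite{Wi39}, $U$ is a direct integral of irreducible representations of three types:
\begin{itemize}
\item mass $m>0$ and spin $s$, denoted $U^{m,s}$, where $D=m^2(1+s(s+1))$;
\item mass zero and infinite spin, with parameter $\kappa>0$ and two possible central characters, where $D=\kappa^2$;
\item mass zero and finite helicity, where $D=0$.
\end{itemize}

On the symmetric Fock space $\cF(\cH)$, let $\Gamma_g$ be the second quantization of $U_g$, and put
\[ \Phi(f):=\overline{(a^*(f)+a(f))}/\sqrt2,\qquad W(f):=e^{i\Phi(f)}. \]
For an invariant subspace $\cD\subseteq\cH$, let $\cA_W(\cD)$ be the $C^*$-algebra generated by the $W(f)$, $f\in\cD$. Let $\cA_R(\cD)$ be the one generated by the $(i\lambda-\Phi(f))^{-1}$, $f\in\cD$, $\lambda\in\R\setminus\{0\}$. These are the Weyl algebra and the resolvent algebra in the Fock representation, and $G$ acts on them by $\Ad\Gamma_g$. In both cases the generators have the form
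\begin{equation}\label{eq:b}
b_f:=b(\Phi(f))=\int_\R W(sf)\,d\nu(s),\qquad b(x)=\int_\R e^{isx}\,d\nu(s),
\end{equation}
where $\nu$ is a finite complex measure and $b$ is not constant on any interval. In this section $\cR_H$ and $\cM_H$ refer to the representation $\Gamma$.

\begin{thm}\label{thm:poincare}
The following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\cA_W(\cH),\Gamma)$ is $G$-cross.
\item[\rm(ii)] $(\cA_R(\cH),\Gamma)$ is $G$-cross.
\item[\rm(iii)] $0\notin\Spec(D)$.
\end{itemize}
\end{thm}

The proof occupies the next three subsections. We first record a sufficient condition, and what it yields with no assumption on $D$.

\begin{lem}\label{lem:ann}
Let $H\subseteq G$ be an integral subgroup and $f\in\cH$. Let $\mathcal T$ be a set of bounded operators on $\cF(\cH)$ which generates a closed right ideal containing $\cR_H$. If $\lim_{h\to\one}\|a(U_hf-f)T\|=0$ for all $T\in\mathcal T$, then $b_f\in\cM_H$.
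\end{lem}

\begin{proof}
The Weyl relations and $\|a^*(v)\psi\|\le\|a(v)\psi\|+\|v\|\|\psi\|$ give
\[ \|(W(f')-W(f))\psi\|\le\sqrt2\,\|a(f'-f)\psi\|+(1+\|f\|)\|f'-f\|\,\|\psi\|. \]
Thus $\|(W(sU_hf)-W(sf))T\|\to0$ for all $s\in\R$ and $T\in\mathcal T$, hence for all $T\in\cR_H$. Integrate against $|\nu|$, and use dominated convergence and Lemma~\ref{lem:basic}(ii). The same argument applies to $b_f^*$.
\end{proof}

Let $\Pi_E$ be the spectral projection of the second quantized energy $\dd\Gamma(P_0)$ for $[0,E]$. We shall use that $\|a(f)\psi\|^2=\la\psi,\dd\Gamma(|f\ra\la f|)\psi\ra$, and that $\dd\Gamma$ preserves inequalities between positive forms.

\begin{prop}\label{prop:always}
\begin{itemize}
\item[\rm(i)] $\cA_W(\cH)$ and $\cA_R(\cH)$ are cross for the time translations and for $\R^4$.
\item[\rm(ii)] If $\cD$ is the domain of $P_0^{-1/2}$, then $\cA_W(\cD)$ and $\cA_R(\cD)$ are $G$-cross.
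\end{itemize}
\end{prop}

\begin{proof}
The projections $\Pi_E$ generate the right ideal of the time translations, which contains $\cR_G$. From $|v\ra\la v|\le\|P_0^{-1/2}v\|^2P_0$ we get $\|a(v)\Pi_E\|\le\sqrt E\,\|P_0^{-1/2}v\|$.

(i) As $|e^{ix}-1|^2\le2|x|$, we have $\|P_0^{-1/2}(e^{itP_0}-\one)f\|\le\sqrt{2|t|}\,\|f\|$. So Lemma~\ref{lem:ann} applies to the time translations, and Theorem~\ref{thm:spec} gives the claim for $\R^4$.

(ii) For $g=(a,l)$ we have $U_g^*P_0U_g=(lP)_0$. The ratio $(lp)_0/p_0$ is bounded above and away from zero on $\overline{V_+}\setminus\{0\}$, and it tends to $1$ uniformly as $l\to\one$. Hence $\cD$ is invariant and $\|P_0^{-1/2}(U_gf-f)\|\to0$ for $f\in\cD$. Apply Lemma~\ref{lem:ann}.
\end{proof}

\begin{rem}
For the Weyl algebra, (i) is stated in \cite[Prop.~3.29, Ex.~7.6(a)]{GrN20}. The argument in the version cited splits the one-particle energy at $1$ as $H_1+H_\infty$ and treats $\dd\Gamma(H_1)(\one+\dd\Gamma(H_\infty))^{-1}$ as bounded, which fails if $H_1\ne0$. The proof above works for any positive one-particle Hamiltonian, so that proposition remains valid.
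\end{rem}

\subsection{Sufficiency: an energy bound}

Without a mass gap, $a(f)\Pi_E$ need not be bounded. We shall see that it becomes bounded after smearing over the Lorentz group, provided $0\notin\Spec(D)$. The idea of bounding a group average of $a^*a$ by the energy is familiar from Buchholz's work on translations \cite{Bu90}. We begin with a local Sobolev estimate for matrix coefficients. The computation in its proof is that of the Duflo--Moore orthogonality relations \cite{DM76} for the complex affine group. The letter $c$ denotes constants which may change from line to line.

\begin{lem}\label{lem:sobolev}
For each compact $Q\subseteq L$ and each $X\in\fl$ there is a constant $c$ such that
\[ \int_Q|\la f,U_l\,\dd U(X)h\ra|^2\,dl\le c\,\|f\|^2\|h\|^2\quad\text{for}\quad f\in\cH,\ h\in\cH^\infty. \]
\end{lem}

\begin{proof}
The non-zero nilpotent elements span $\fl$ over $\R$ and are all conjugate. After translating $Q$, we may thus assume $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The upper triangular subgroup $L_0$ consists of the products $n_zd_\lambda$, where $n_z=\exp(zX)$, $z\in\C$, and $d_\lambda=\operatorname{diag}(\lambda,\lambda^{-1})$, $\lambda\in\C^\times$.

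The vectors fixed by all $n_z$ form an $L_0$-invariant subspace on which the generator of $X$ vanishes, so we may pass to its complement. The group $L_0$ permutes the non-trivial characters of $\{n_z\}$ transitively, with stabilizer $\{\pm n_z\}$. By Mackey's imprimitivity theorem, the complement therefore embeds in $L^2(\C^\times,d^\times x;\ell^2)$, where $d^\times x=|x|^{-2}d^2x$, with the action
\[ (n_zd_\lambda\cdot h)(x)=e^{i\re(zx^2)}h(x\lambda). \]
Here $h':=\dd U(X)h$ satisfies $|h'(x)|\le|x|^2|h(x)|$. The substitution $y=x^2$ and Plancherel's theorem on $\C$ give
\[ \int_\C|\la f,n_zd_\lambda\cdot h'\ra|^2\,d^2z\le c\int|f(x)|^2|h'(x\lambda)|^2|x|^{-4}\,d^\times x\le c\,|\lambda|^4\int|f(x)|^2|h(x\lambda)|^2\,d^\times x. \]
The integral of the right hand side against $|\lambda|^{-4}d^\times\lambda$ is $c\|f\|^2\|h\|^2$. This proves the estimate for Haar measure on compact subsets of $L_0$. Finally, replace $f$ by $U_k^*f$, integrate over $k\in K$, and use the integration formula for $L=KL_0$.
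\end{proof}

\begin{prop}\label{prop:energy}
If $0\notin\Spec(D)$, then for each compact $Q\subseteq L$ there is a constant $c$ such that
\[ \int_Q|\la f,U_lh\ra|^2\,dl\le c\,\|f\|^2\|P_0^{1/2}h\|^2 \]
for all $f\in\cH$ and all $h$ in the domain of $P_0^{1/2}$.
\end{prop}

\begin{proof}
Since $[\fl,\R^4]\subseteq\R^4$, we can move all translation generators in $D$ to the right. This gives a finite sum $D=\sum_i\dd U(Y_i)\,q_i(P)$ on $\cH^\infty$. Here the $Y_i$ are elements of degree $\le2$ in the complex enveloping algebra of $\fl$, and the $q_i$ are homogeneous quadratic polynomials.

Let $h$ be smooth and of energy $\le\varepsilon$. The spectrum condition gives $\|q_i(P)h\|\le c\varepsilon^2\|h\|$. Put
\[ u(l):=\la f,U_lh\ra=\la D^{-1}f,U_lDh\ra,\qquad u_i(l):=\la D^{-1}f,U_l\,q_i(P)h\ra. \]
Then $u=\sum_iY_iu_i$, with the $Y_i$ acting as left invariant differential operators. Fix $0\le\chi\in C_c^\infty(L)$ equal to $1$ on $Q$, and let $\|\cdot\|_{(1)}$ be the first order $L^2$-Sobolev norm on $\supp\chi$. One integration by parts, followed by Lemma~\ref{lem:sobolev}, yields
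\begin{equation}\label{eq:eps}
\int_Q|u|^2\le\sum_i\Big|\int_L\chi\,\overline u\;Y_iu_i\Big|\le c\sum_i\|u\|_{(1)}\|u_i\|_{(1)}\le c\,\varepsilon^2\|f\|^2\|h\|^2.
\end{equation}
Every vector $h$ of energy $\le\varepsilon$ is a limit of smooth vectors $U(F)h$, with $F\in C_c^\infty(G)$ supported so close to $\one$ that these have energy $\le2\varepsilon$. So the final bound in \eqref{eq:eps} holds without smoothness.

For general $h$ write $h=h_\infty+\sum_{k\ge0}h_k$, according to the spectral intervals $(1,\infty)$ and $(2^{-k-1},2^{-k}]$ of $P_0$. By \eqref{eq:eps} and the Cauchy--Schwarz inequality,
\[ \|u\|_{L^2(Q)}\le c\|f\|\Big(\|h_\infty\|+\sum_k2^{-k}\|h_k\|\Big)\le c\|f\|\Big(\|h_\infty\|^2+\sum_k2^{-k}\|h_k\|^2\Big)^{1/2}\le c\|f\|\,\|P_0^{1/2}h\|.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}, (iii) $\Rightarrow$ (i),(ii)]
Let $F\in C_c(L)$ have support $Q$, and put $T:=\Gamma(F)\Pi_E$. Proposition~\ref{prop:energy} says that $\int_Q|U_l^*v\ra\la U_l^*v|\,dl\le c\|v\|^2P_0$ for all $v\in\cH$. Since $a(v)\Gamma_l=\Gamma_l\,a(U_l^*v)$, we obtain for finite particle vectors $\psi$
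\[ \|a(v)T\psi\|^2\le\|F\|_2^2\int_Q\|a(U_l^*v)\Pi_E\psi\|^2\,dl\le cE\,\|F\|_2^2\,\|v\|^2\|\psi\|^2. \]
As $a(v)$ is closed, $a(v)T$ is bounded, with norm at most a constant times $\|v\|$. The closed right ideal generated by these operators $T$ contains $\cR_G$, because $E_k^L\Pi_kT'\to T'$ for $T'\in\cR_G$. Now apply Lemma~\ref{lem:ann}, with $v=U_gf-f$.
\end{proof}

\subsection{Soft vectors}

If $0\in\Spec(D)$, then $\cH$ contains vectors of very small energy on which the Lorentz group acts in a controlled way. For massive representations of large spin this needs an explicit construction. The following lemma is a quantitative form of the classical limit $m\to0$ with $ms$ fixed (cf.\ \cite{Re17}).

\begin{lem}\label{lem:massive}
There is a constant $c$, independent of $m$ and $s$, such that $U^{m,s}$ contains a smooth unit vector $\xi$ of energy $\le e^2m(s+1)$ with $\|\dd U^{m,s}(X)\xi\|\le c\|X\|$ for all $X\in\fl$.
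\end{lem}

\begin{proof}
For $l\in L\setminus K$ write $l^*l=\cosh\rho+\omega\sinh\rho$, where $\rho>0$ and $\omega$ lies in the $2$-sphere of traceless hermitian matrices with $\omega^2=\one$. These are polar coordinates on the hyperbolic space $K\backslash L$, with metric $d\rho^2+\sinh^2\!\rho\,d\omega^2$. Right translations are isometries, so the curves $t\mapsto K\exp(tX)l$ have speed at most $c\|X\|$, independently of $l$.

Induce the character of $\R^4$ with momentum $(m,0,0,0)$ to $G$. This representation acts on $L^2(L)$, with $L$ acting by left translations and $P_0$ by multiplication with $m\cosh\rho$. The highest weight vectors of spin $s$ for the \emph{right} action of $K$ form a subrepresentation equivalent to $U^{m,s}$. For this action, the matrix entries $l_{11}$ and $\omega_{21}$ are highest weight vectors of spin $\frac12$ and $1$, respectively.

Let $r=\lfloor s\rfloor$, fix $0\ne\chi\in C_c^\infty((1,2))$, and put
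\[ u:=\chi\big(\rho-\log(r+1)\big)\,\omega_{21}^r. \]
On its support we have $r+1\le\sinh\rho\le\cosh\rho\le e^2(r+1)$. The function $\omega_{21}^r$ is a spherical harmonic with eigenvalue $r(r+1)\le\sinh^2\rho$. Hence $\|\nabla u\|_2\le c\|u\|_2$ with $c$ independent of $r$, and the left derivative of $u$ along $X$ has norm at most $c\|X\|\|u\|_2$. If $s=r$, take $\xi=u/\|u\|_2$.

If $s=r+\frac12$, put $y:=l_{11}/\sqrt{\cosh\rho}$. Since $\operatorname{tr}(l^*l)=2\cosh\rho$, the function $y$ and its first left derivatives are bounded. The average of $|y|^2$ under left translation by $K$ is $\frac12(1+\omega_{11}\tanh\rho)$, and $|\omega_{21}|^2=1-\omega_{11}^2$ is even in $\omega_{11}$. Thus $\|yu\|_2^2=\frac12\|u\|_2^2$, and $\xi=yu/\|yu\|_2$ has the required properties.
\end{proof}

We need some standard facts. The principal series representation $\sigma^{n,\tau}$ of $L$, for $n\in\mathbb Z$ and $\tau\in\R$, acts by $(\sigma_lw)(z)=w(l^{-1}z)$ on functions on $\C^2\setminus\{0\}$ satisfying
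\[ w(\lambda z)=(\lambda/|\lambda|)^n|\lambda|^{-2+i\tau}w(z),\qquad\lambda\in\C^\times, \]
with the norm of $L^2(S^3)$. These representations are irreducible, they exhaust the irreducible representations weakly contained in $L^2(L)$, and $\sigma^{n,\tau}$ is equivalent to its conjugate $\sigma^{-n,-\tau}$ (\cite[Chs.~II, XVI]{Kn86}). We regard them as representations of $G$ which are trivial on $\R^4$. We also use \cite[Prop.~F.1.4]{BHV08}: if an irreducible representation is weakly contained in $U$, then each of its normalized diagonal matrix coefficients is a locally uniform limit of normalized diagonal matrix coefficients of $U$.

\begin{lem}\label{lem:soft}
If $0\in\Spec(D)$, then there is a principal series representation $\sigma$ with the following property. For each unit vector $h$ of $\sigma$ there are unit vectors $h_j\in\cH$, converging weakly to $0$, such that
\[ \la h_j,U_xh_j\ra\to\re\la h,\sigma_xh\ra\quad\text{locally uniformly in }x\in G. \]
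\end{lem}

\begin{proof}
Almost all irreducible components of $U$ are weakly contained in $U$. So $U$ weakly contains a sequence $U^{(j)}$ of representations from Wigner's list on which the value of $D$ tends to $0$. We may assume that they have the same type and the same central character. We claim that $U$ weakly contains a representation which is trivial on $\R^4$.

In the massless cases, consider $(a,l)\mapsto U^{(1)}(ta,l)$ for $t>0$. This operation preserves the helicity, resp.\ multiplies $\kappa$ by $t$. So these representations are weakly contained in $U$ for a sequence $t\to0$, and hence so is their limit $(a,l)\mapsto U^{(1)}(0,l)$. In the massive case $m_j(s_j+1)\to0$. The positive definite functions of the vectors from Lemma~\ref{lem:massive} are then equicontinuous on $G$ and tend to $1$ on $\R^4$. A subsequence converges locally uniformly, and the GNS representation of the limit proves the claim.

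Consequently $U$ weakly contains an irreducible representation $\sigma$ which is trivial on $\R^4$. The components of $U|_L$ are induced from the amenable little groups $K$ and $\tilde E(2)$, so $U|_L$ is weakly contained in $L^2(L)$ (\cite[Thms.~F.3.5, G.3.2]{BHV08}). Hence $\sigma$ belongs to the principal series.

Since $\overline\sigma\cong\sigma$, there are sequences of unit vectors $h_j',h_j''\in\cH$ whose positive definite functions converge locally uniformly to $\la h,\sigma_xh\ra$ and to its complex conjugate, respectively. All weak limit points of these sequences are translation invariant, so both converge weakly to $0$. Weak convergence is uniform on norm compact sets. After replacing $(h_j'')$ by a subsequence, we therefore have $\la h_j'',U_xh_j'\ra\to0$ locally uniformly. Let $h_j$ be the normalization of $h_j'+h_j''$.
\end{proof}

\subsection{Necessity: superpositions of coherent states}

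We test the cross condition on group averages of coherent vectors built from many soft particles. These averages are equicontinuous, but on them the field behaves like a classical variable which can be made to oscillate arbitrarily fast under rotations.

Let $\Omega(h):=e^{-\|h\|^2/2}\sum_nh^{\otimes n}/\sqrt{n!}$ and $\Omega:=\Omega(0)$. Then $\Gamma_g\Omega(h)=\Omega(U_gh)$, and normal ordering gives
\begin{align}
\la\Omega(h),\Omega(h')\ra&=e^{\la h,h'\ra-\|h\|^2/2-\|h'\|^2/2},\label{eq:coh1}\\
\la W(f)\Omega(h),W(f')\Omega(h')\ra&=\la W(f)\Omega,W(f')\Omega\ra\,\la\Omega(h),\Omega(h')\ra\,e^{i(\la h,f'-f\ra+\la f'-f,h'\ra)/\sqrt2}.\label{eq:coh2}
\end{align}
From $\la W(f)\Omega,W(f')\Omega\ra=e^{\la f,f'\ra/2-\|f\|^2/4-\|f'\|^2/4}$ we also get
\begin{equation}\label{eq:vac}
|\la W(f)\Omega,W(f')\Omega\ra-1|\le\min\{2,(\|f\|+\|f'\|)^2\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}, (i) $\Rightarrow$ (iii) and (ii) $\Rightarrow$ (iii)]
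Fix $b$ and $\nu$ as in \eqref{eq:b}. Suppose that $0\in\Spec(D)$ and that $b_f\in\cM_G$ for all $f\in\cH$. We derive a contradiction. Let $\sigma=\sigma^{n,\tau}$ be given by Lemma~\ref{lem:soft}, and put $r_\theta:=\operatorname{diag}(e^{-i\theta},e^{i\theta})\in L$. As $b$ is continuous and not constant on any interval,
\[ \beta:=\min_{1/2\le R\le2}\ \min_{z\in\C}\ \frac1{2\pi}\int_0^{2\pi}|b(R\cos\theta)-z|^2\,d\theta>0. \]

\emph{Step 1: an equicontinuous set.} Let $z^0:=(1,1)/\sqrt2\in\C^2$. Choose a compact neighborhood $Q$ of $\one$ in $L$ such that, for $l\in Q$, both coordinates of $lz^0$ are non-zero and $\frac23\le|lz^0|^{-2}\le\frac32$. Fix a non-zero function $0\le F\in C_c^\infty(G)$ supported in $\R^4\times Q$. For a basis $(X_i)$ of $\g$, let $F_i\in C_c^\infty(G,\R)$ be the derivative of $F$ for which $\dd\Gamma(X_i)\Gamma(F)=\Gamma(F_i)$. By compactness there are $g_1,\dots,g_M\in G$, repetitions allowed, such that
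\begin{equation}\label{eq:major}
|F_i(x)|\le\sum_{p=1}^MF(g_p^{-1}x)\quad\text{for all $i$ and all }x\in G.
\end{equation}
Let $\Sigma$ be the set of smooth unit vectors $\psi\in\cF(\cH)$ with $\|\dd\Gamma(X_i)\psi\|\le M+1$ for all $i$. It is $G$-equicontinuous.

\emph{Step 2: uniformity in $f$.} Choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\iint\min\{2,\delta^2(|s|+|s'|)^2\}\,d|\nu|(s)\,d|\nu|(s')\le\beta/32.
\end{equation}
For $\theta_0>0$, consider the set of $f\in\cH$ such that
\begin{equation}\label{eq:baire}
\|(b_{U_{r_\theta}f}-b_f)\psi\|^2\le\beta/8\quad\text{for all }\psi\in\Sigma\text{ and }|\theta|\le\theta_0.
\end{equation}
It is closed, since $f\mapsto b_f$ is strong operator continuous. By Lemma~\ref{lem:basic}(ii), these sets cover $\cH$ as $\theta_0$ runs through a null sequence. By Baire's theorem there are a $\theta_0>0$ and a non-empty open set $O\subseteq\{f\mid\|f\|<\delta\}$ such that \eqref{eq:baire} holds for all $f\in O$. Fix $f_0\in O$.

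\emph{Step 3: a rapidly oscillating matrix coefficient.} Choose $k\in\mathbb Z$ with $n+2k\ge2\pi/\theta_0$, and put $\theta_1:=2\pi/(n+2k)\le\theta_0$. The function
\[ w(z):=|z|^{-2+i\tau}(z_1/|z_1|)^{n+k}(z_2/|z_2|)^{-k} \]
is a vector of $\sigma$ with $\sigma_{r_\theta}w=e^{i(n+2k)\theta}w$. Let $h=\chi w$, where $\chi\ge0$ is a continuous function on the projective line, of integral $1$ over $S^3$ and supported near $[z^0]$. As the support shrinks,
\[ \la w,\sigma_lh\ra=\int_{S^3}\overline{w(lz)}\,w(z)\chi(z)\,dz\to\overline{w(lz^0)}\,w(z^0) \]
uniformly for $l\in Q$. The limit has modulus $|lz^0|^{-2}$. So we can fix $h$ with $\frac12\le|\la w,\sigma_lh\ra|\le2$ on $Q$. Rescaling $h$ and $w$ by reciprocal factors, we may assume $\|h\|=1$.

Put $\phi(x):=\re\la h,\sigma_xh\ra$ and $u^0(x):=\re\la w,\sigma_xh\ra$ for $x\in G$. Then
$u^0(r_\theta^{-1}x)=\re\big(e^{-i(n+2k)\theta}\la w,\sigma_xh\ra\big)$.
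By the definition of $\beta$, the mean of $|b(u^0(r_\theta^{-1}x))-b(u^0(x))|^2$ over $\theta\in[0,\theta_1]$ is at least $\beta$ for each $x\in\supp F$. Projecting $w$, with respect to $\re\la\cdot,\cdot\ra$, onto the closed real span of $\sigma_Lh$ does not change $u^0$. So $u^0$ is a uniform limit of finite sums
\[ u(x)=\sum_qc_q\,\phi(l_q^{-1}x),\qquad c_q\in\R,\ l_q\in L. \]
Since $b$ is bounded and uniformly continuous, we can fix such a sum with
\begin{equation}\label{eq:osc}
\frac1{\theta_1}\int_0^{\theta_1}|b(u(r_\theta^{-1}x))-b(u(x))|^2\,d\theta\ge\beta/2\quad\text{for all }x\in\supp F.
\end{equation}

\emph{Step 4: the test vectors.} Let $h_j$ be given by Lemma~\ref{lem:soft} for $h$. For $t>0$ put
\[ f_{t,j}:=f_0+\frac1{\sqrt2\,t}\sum_qc_qU_{l_q}h_j,\qquad\psi_{t,j}:=\frac{\Gamma(F)\Omega(th_j)}{\|\Gamma(F)\Omega(th_j)\|}. \]
For all sufficiently large $t$ we have $f_{t,j}\in O$ for every $j$. Fix such a $t$. By \eqref{eq:coh1}, every real $F'\in C_c(G)$ satisfies
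\[ \lim_{j\to\infty}\|\Gamma(F')\Omega(th_j)\|^2=\|F'\|_t^2:=\iint F'(x)F'(y)\,e^{-t^2(1-\phi(x^{-1}y))}\,dx\,dy. \]
The limit $\|\cdot\|_t$ is a left invariant seminorm. Its kernel is pointwise positive, so $\|F\|_t>0$, and $|F'|\le F''$ implies $\|F'\|_t\le\|F''\|_t$. Hence \eqref{eq:major} gives $\|F_i\|_t\le M\|F\|_t$. (This is Wiener's majorization argument, cf.\ \cite{Sh75}.) Therefore $\psi_{t,j}$ is defined and lies in $\Sigma$ for all large $j$.

\emph{Step 5: the limit $j\to\infty$.} On $G\times G$ define a probability measure and functions $u_g$, $g\in G$, by
\[ d\mu_t:=\|F\|_t^{-2}F(x)F(y)\,e^{-t^2(1-\phi(x^{-1}y))}\,dx\,dy,\qquad u_g(x,y):=\tfrac12\big(u(g^{-1}x)+u(g^{-1}y)\big). \]
Since $h_j\to0$ weakly, we have $\la tU_xh_j,U_gf_{t,j}\ra\to u(g^{-1}x)/\sqrt2$ uniformly for $x\in\supp F$. Abbreviate $f=f_{t,j}$ and $\psi=\psi_{t,j}$. For $g,g'\in G$ and $s,s'\in\R$, formula \eqref{eq:coh2} gives
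\[ \la W(sU_gf)\psi,W(s'U_{g'}f)\psi\ra=\la W(sU_gf)\Omega,W(s'U_{g'}f)\Omega\ra\cdot I_j,\qquad I_j\to\int e^{i(s'u_{g'}-su_g)}\,d\mu_t. \]
Both the left hand side and the limit of $I_j$ have modulus at most $1$. Integrate against $d\overline\nu(s)\,d\nu(s')$. By \eqref{eq:vac}, \eqref{eq:delta} and Fatou's lemma,
\[ \limsup_{j\to\infty}\Big|\la b_{U_gf}\psi,b_{U_{g'}f}\psi\ra-\int\overline{b(u_g)}\,b(u_{g'})\,d\mu_t\Big|\le\beta/32. \]
Apply this to the four terms obtained by expanding the square in \eqref{eq:baire}. We get
\begin{equation}\label{eq:upper}
\int|b(u_{r_\theta})-b(u_\one)|^2\,d\mu_t\le\beta/4\quad\text{for }|\theta|\le\theta_0\text{ and all large }t.
\end{equation}

\emph{Step 6: the limit $t\to\infty$.} The measures $\mu_t$ live on the compact set $(\supp F)^2$, so they converge weakly to a probability measure $\mu$ along some sequence $t\to\infty$. For each $\varepsilon>0$, integration over a neighborhood of the diagonal gives $\|F\|_t^2\ge c_\varepsilon e^{-t^2\varepsilon/2}$ with $c_\varepsilon>0$. Hence $\mu_t\{1-\phi(x^{-1}y)>\varepsilon\}\to0$, and $\mu$ is concentrated on the set where $\phi(x^{-1}y)=1$. There $\sigma_xh=\sigma_yh$, so that $u_g(x,y)=u(g^{-1}x)$. Thus \eqref{eq:upper} becomes
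\[ \int|b(u(r_\theta^{-1}x))-b(u(x))|^2\,d\mu(x,y)\le\beta/4\quad\text{for}\quad|\theta|\le\theta_0. \]
Averaging over $\theta\in[0,\theta_1]$ contradicts \eqref{eq:osc}.
\end{proof}

\section{Examples}

\begin{ex}[No spectral condition]
If $\g$ is simple and $X\ne0$, then every $X$-cross covariant representation of a $C^*$-action of $G$ is $G$-cross, by Proposition~\ref{prop:normal}. The same holds for the Poincar\'e group and any $X\notin\R^4$. In particular, if $0\in\Spec(D)$, then the Fock representations in Theorem~\ref{thm:poincare} are not cross for any one-parameter group of rotations or boosts.
\end{ex}

\begin{ex}[Reduction without semiboundedness]
(a) Let $G=\R^4\rtimes\mathrm{SO}_3(\R)$ and $C=\{\lambda\in\g^*\mid\lambda|_{\R^4}\in\overline{V_+}\}$. Then $B(C)=\overline{V_+}$ has empty interior in $\g$. The subgroup $H=\R\times\mathrm{SO}_3(\R)$ of time translations and rotations satisfies $B(C)+\fh=\g$, so Theorem~\ref{thm:spec}(i) applies.

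(b) Let $U$ be any irreducible unitary representation of $G=\mathrm{SL}_2(\R)$, and let $H=\mathrm{SO}_2(\R)$. Then $U(C^*(H))$ consists of compact operators, so $\cR_H=\cR_G$ and Theorem~\ref{thm:main}(c) applies. This includes the principal series, which is not semibounded.
\end{ex}

\begin{ex}[The spectral set does not decide the question]\label{ex:torus}
Let $G=\mathbb T^2$ and $X=(1,0)$. Let $U$ be the sum of the characters $(n,n^2)$, $n\ge0$, and let $U'$ be obtained by adding the characters $(0,n)$, $n\ge1$. Both sets of weights have the same closed convex hull $C$, so $U$ and $U'$ satisfy the same spectral conditions. The element $X$ lies on the boundary of $B(C)$. For $U$ the operator $A_X$ has compact resolvent, so the reduction to $X$ is valid. For $U'$ the projection onto $\ker A_X$ lies in $\cR_X\setminus\cR_G$, so it is not.
\end{ex}

\begin{ex}[The conformal group]\label{ex:conf}
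Let $U$ be a non-trivial positive energy representation of $\mathrm{SO}_{2,4}(\R)_0$, or of a covering group, on a separable space $\cH$. The Fock representation of the Weyl algebra is cross for this group by the argument of \cite[Ex.~7.6(b)]{GrN20}, where it is asked whether it stays cross on the Poincar\'e subgroup.

It never does. Let $\cH_1$ be the orthogonal complement of the translation invariant vectors. It is non-zero because $\mathfrak{so}_{2,4}(\R)$ is simple, and it is invariant under the Poincar\'e group and the dilations. The dilations rescale $D$, so $0\in\Spec(D|_{\cH_1})$. The cross property for $\cA_W(\cH)$ would pass to the subalgebra $\cA_W(\cH_1)$ and its invariant subspace $\cF(\cH_1)$, contradicting Theorem~\ref{thm:poincare}. In view of Proposition~\ref{prop:always}, the cross property thus holds for the translation group and for the conformal group, but fails for the Poincar\'e group between them.
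\end{ex}

\section{Conclusions and Discussion}

We have characterized when the cross property passes between a connected Lie group and an integral subgroup, in either direction, and we have decided it for the Poincar\'e group acting on free Bose fields. For finite helicity the failure is an infrared effect. By Proposition~\ref{prop:always}, a crossed product host exists once the test vectors are restricted to the domain of $P_0^{-1/2}$. For infinite spin no restriction is needed. Some questions remain.
\begin{itemize}
\item By Example~\ref{ex:torus}, the condition $B(C)+\fh=\g$ is not necessary for an individual representation. Is it necessary for the reduction to hold for all $C$-spectral representations, if $C$ is the smallest spectral set of some representation?
\item What replaces $0\notin\Spec(D)$ in other spacetime dimensions? Lemma~\ref{lem:soft} suggests the condition that $U$ weakly contains no representation which is trivial on the translations.
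\item The necessity part of Theorem~\ref{thm:main} uses Lebesgue measure on $\g$. We do not know whether it has an infinite dimensional counterpart.
\end{itemize}

\begin{thebibliography}{GrN20}

\bibitem[BHV08]{BHV08} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge Univ. Press, 2008.

\bibitem[Bu90]{Bu90} D.~Buchholz, \emph{Harmonic analysis of local operators}, Comm. Math. Phys. \textbf{129} (1990), 631--641.

\bibitem[BG08]{BG08} D.~Buchholz and H.~Grundling, \emph{The resolvent algebra: a new approach to canonical quantum systems}, J. Funct. Anal. \textbf{254} (2008), 2725--2779.

\bibitem[DM76]{DM76} M.~Duflo and C.~C.~Moore, \emph{On the regular representation of a nonunimodular locally compact group}, J. Funct. Anal. \textbf{21} (1976), 209--243.

\bibitem[GrN14]{GrN14} H.~Grundling and K.-H.~Neeb, \emph{Crossed products of $C^*$-algebras for singular actions}, J. Funct. Anal. \textbf{266} (2014), 5199--5269.

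\bibitem[GrN20]{GrN20} H.~Grundling and K.-H.~Neeb, \emph{Crossed products of $C^*$-algebras for singular actions with spectrum conditions}, J. Operator Theory \textbf{84} (2020), 369--451; arXiv:1809.09781.

\bibitem[Kn86]{Kn86} A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton Univ. Press, 1986.

\bibitem[Ma98]{Ma98} D.~Manchon, \emph{Front d'onde et propagation des singularit\'es pour un vecteur-distribution}, arXiv:math/9811010.

\bibitem[NSZ17]{NSZ17} K.-H.~Neeb, H.~Salmasian and C.~Zellner, \emph{Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups}, Internat. J. Math. \textbf{28} (2017); arXiv:1505.02659.

\bibitem[Re17]{Re17} K.-H.~Rehren, \emph{Pauli--Lubanski limit and stress-energy tensor for infinite-spin fields}, arXiv:1709.04858.

\bibitem[Sh75]{Sh75} H.~S.~Shapiro, \emph{Majorant problems for Fourier coefficients}, Quart. J. Math. Oxford \textbf{26} (1975), 9--18.

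\bibitem[Wi39]{Wi39} E.~Wigner, \emph{On unitary representations of the inhomogeneous Lorentz group}, Ann. of Math. \textbf{40} (1939), 149--204.

\end{thebibliography}

\end{document}
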